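\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gauss}[2]{{\begin{bmatrix} #1 \\ #2 \end{bmatrix}_2}}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\spann}{span}

\title{On a Chevalley-Warning theorem for flats, sum-free functions and optimal Reed-Muller subcodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\subsection*{Abstract}
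\end{center}
Carlet asked how small $m$ can be if a function $F\colon\F_2^n\to\F_2^m$ is $k$th-order sum-free, that is, has non-zero sum on every affine subspace of dimension $k<n$. Examples exist with $m=n$, while the lower bound of Heering, Kaspers and Taranchuk for $2\le k\le n-2$ is $\max\{k,n-k\}+2$. We prove that $m\ge kn/d$, where $d$ is the algebraic degree of $F$. We also prove the sharp bound $m\ge n$ whenever fewer than $k$ coordinate functions have degree above $k$. This answers Carlet's question, for all $n$ and $k$, for functions of the least possible degree. The main tool is a Chevalley-Warning theorem that counts subspaces in place of points. We then show that a linear subcode of $\RM(r,n)$ without minimum weight codewords has codimension at least $n$ if it contains $\RM(r-1,n)$, or is translation-invariant, or is extended cyclic. The bound is attained in all three classes. For functions of unrestricted degree, Carlet's question remains open.

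\medskip
\noindent\textbf{Keywords:} $k$th-order sum-free function, Reed-Muller code, subcode, Chevalley-Warning theorem, Grassmann graph\\
\textbf{MSC (2020):} 94B05, 11T06, 94D10, 05C15

\section{Introduction}

The Reed-Muller code $\RM(r,n)$ has length $2^n$ and minimum distance $2^k$, where $k=n-r$. Its lightest non-zero words are the incidence vectors of the $k$-dimensional affine subspaces of $\F_2^n$, which we call $k$-flats. A basic question about its subcodes is how much dimension must be given up before the minimum distance increases. For $k=2$, almost perfect non-linear (APN) functions achieve an increase at the cost of $n$ dimensions~\cite{CCZ}. A result of Nyberg~\cite{Nyberg} shows that fewer do not suffice when $n\ge3$.

Carlet~\cite{Carlet} extended the APN property to all $k$. A function $F\colon\F_2^n\to\F_2^m$ is \emph{$k$th-order sum-free} if $\sum_{x\in A}F(x)\ne0$ for every $k$-flat $A$. He constructed such functions with $m=n$ and asked for the least possible $m$. Heering, Kaspers and Taranchuk~\cite{HKT} showed that this is the question about subcodes raised above. They proved
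\begin{equation}\label{E:old}
m\ge\max\{k,n-k\}+2\qquad(2\le k\le n-2),
\end{equation}
and they ask whether $m<n$ ever occurs \cite[Problem~7.1]{HKT}. To our knowledge, \eqref{E:old} is the best bound in the literature. In the middle of the range it is only about half of the value given by the constructions.

A $k$th-order sum-free function has algebraic degree at least $k$. For $3\le k\le n-3$, all known examples with $m=n$ have degree exactly $k$, including the recent example in dimension $7$ of Kaspers et al.~\cite{KPS}. Our first theorem bounds $m$ in terms of the amounts by which the degrees of the coordinate functions exceed $k$.

\begin{thm}\label{T:main}
Let $1\le k\le n-1$, let $F=(f_1,\dots,f_m)\colon\F_2^n\to\F_2^m$ be $k$th-order sum-free, and put $e_i=\max\{\deg f_i-k,0\}$. Then $m>k$, and
\begin{equation}\label{E:main}
e_1+e_2+\dots+e_{m-k+j}\ \ge\ j(n-m)\qquad\text{for all }1\le j\le k.
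\end{equation}
In particular:
\begin{enumerate}[(a)]
\item If $F$ has algebraic degree $d$, then $m\ge kn/d$.
\item If at most $k-1$ of the $f_i$ have degree greater than $k$, then $m\ge n$.
\end{enumerate}
\end{thm}

So the least output dimension of a $k$th-order sum-free function of degree $k$ is exactly $n$. For degree $(1+o(1))k$ it is $(1-o(1))n$. If $k\sim n/2$ and $d\le(1-\varepsilon)n$, then part (a) improves \eqref{E:old} by a term linear in $n$.

Our second theorem determines the least codimension in three standard classes of subcodes. The first class consists of the codes between two consecutive Reed-Muller codes, see for example \cite{HN,XJTH}. The second contains all affine-invariant subcodes. In the second and third class, there is no restriction on the degree of the parity checks.

\begin{thm}\label{T:codes}
Let $1\le r\le n-1$ and $k=n-r$. Let $\C$ be a linear subcode of $\RM(r,n)$ that contains no word of weight $2^k$. Then $\C$ has codimension at least $n$ in each of the following cases.
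\begin{enumerate}[(a)]
\item $\C$ contains $\RM(r-1,n)$.
\item $\C$ is translation-invariant or, more generally, has codimension at most $k-1$ in a translation-invariant subcode of $\RM(r,n)$.
\item $\C$ is extended cyclic.
\end{enumerate}
In each case, codimension $n$ is attained.
\end{thm}

The proof of Theorem~\ref{T:main} grows out of the following congruence, which may be of independent interest. For $k=1$, it is the binary Chevalley-Warning theorem~\cite{Chevalley,Warning}, applied to the functions $f_i+f_i(0)$.

\begin{thm}\label{T:CW}
Let $1\le k\le n-1$, and let $f_1,\dots,f_m$ be Boolean functions on $\F_2^n$ with $\deg f_i\le d_i$, where $0\le d_i\le n-1$. If
\[
d_1+\dots+d_m<kn,
\]
then the number of $k$-dimensional linear subspaces on which every $f_i$ sums to zero is odd.
\end{thm}

The closest earlier result that we know comes from algebraic geometry. If $f$ has degree $k$, then its sum over a $k$-dimensional subspace is a linear form in the Pl\"ucker coordinates (compare \cite[Section~4]{Kaspers}). A general linear section of the Grassmannian of codimension less than $n$ is a Fano variety. Fakhruddin and Rajan~\cite{FR}, extending work of Esnault~\cite{Esnault}, proved a point-count congruence that covers such sections and their degenerations. The case of Theorems~\ref{T:main} and~\ref{T:CW} in which all degrees equal $k$, and with it Theorem~\ref{T:codes}(a), can therefore also be derived from~\cite{FR}. We have not seen this connection made before. For degrees above $k$, the sums are no longer linear in the Pl\"ucker coordinates, and that derivation does not apply. Our proofs are elementary and do not use \cite{Esnault,FR}.

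We do not solve \cite[Problem~7.1]{HKT} in full. A function with $m<n$ is not excluded if at least $k$ of its coordinate functions have high degree and its code lies outside the classes of Theorem~\ref{T:codes}.

Section~\ref{S:prelim} collects notation and known results. Theorems~\ref{T:CW} and~\ref{T:main} are proved in Section~\ref{S:exist}, and Theorem~\ref{T:codes} in Section~\ref{S:codes}. In Section~\ref{S:color} we draw consequences for colorings of the Grassmann graph. Section~\ref{S:open} explains where the method stops and lists open problems.

\section{Preliminaries}\label{S:prelim}

\subsection{$k$th-order sum-free functions}

A \emph{$k$-space} is a linear subspace of dimension $k$, and an \emph{$(n,m)$-function} is a map $\F_2^n\to\F_2^m$. We write $\deg f$ for the algebraic degree of a Boolean function $f$. The degree of an $(n,m)$-function is the largest degree of its coordinate functions. We use the notation of \cite{HKT} for sums over flats.

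\begin{defn}
The \emph{witness} of a flat $A$ with respect to a function $F$ is $\omega_F(A)=\sum_{x\in A}F(x)$. The flat is \emph{vanishing} for $F$ if $\omega_F(A)=0$.
\end{defn}

We need two standard facts, see \cite{CarletBook}. First, a Boolean function in $N$ variables of degree less than $N$ sums to zero over $\F_2^N$. Second, if $\deg f\le d$ and $P$ is an $\ell$-space, then $x+P\mapsto\omega_f(x+P)$ is a function of degree at most $d-\ell$ on $\F_2^n/P$, because it is an $\ell$th-order derivative of $f$. In particular, if $F$ has degree at most $k$, then parallel $k$-flats have the same witness. If $F$ has degree less than $k$, then all $k$-flats are vanishing.

\begin{prop}[Carlet \cite{Carlet}]\label{P:Carlet}
For $1\le k\le n-1$, the function $x\mapsto x^{2^k-1}$ on $\F_{2^n}$ is a $k$th-order sum-free $(n,n)$-function of degree $k$.
\end{prop}

Every Gaussian coefficient $\Gauss{a}{b}$ with $0\le b\le a$ is odd. We use this in the following form.

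\begin{lem}\label{L:odd}
Let $0\le k\le N$.
\begin{enumerate}[(a)]
\item A subset of an $N$-space $W$ whose linear span has dimension at most $k$ lies in an odd number of $k$-spaces of $W$.
\item A non-empty subset of an $N$-flat $B$ whose affine span has dimension at most $k$ lies in an odd number of $k$-flats of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
If the span has dimension $\ell$, the number in question is $\Gauss{N-\ell}{k-\ell}$ in both cases.
\end{proof}

\subsection{Reed-Muller codes}

We regard $\RM(r,n)$ as the space of Boolean functions on $\F_2^n$ of degree at most $r$, and we write $\one_A$ for the incidence function of a set $A$. Let $k=n-r$. The words of minimum weight $2^k$ are the functions $\one_A$ with $A$ a $k$-flat, and $\RM(r,n)^\perp=\RM(k-1,n)$, see \cite{MS}. For an $(n,m)$-function $F$, put
\[
\C_F=\Bigl\{c\in\RM(r,n):\sum_{x\in\F_2^n}c(x)F(x)=0\Bigr\}.
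\]
Every linear subcode of codimension $m$ equals $\C_F$ for some $(n,m)$-function $F$. Moreover, $\C_F$ contains no word of weight $2^k$ exactly when $F$ is $k$th-order sum-free.

A subcode is \emph{translation-invariant} if it is preserved by all coordinate permutations $x\mapsto x+a$. It is \emph{extended cyclic} if, for some linear identification of $\F_2^n$ with $\F_{2^n}$, it is preserved by all permutations $x\mapsto\alpha x$ with $\alpha\ne0$.

\subsection{Grassmann graphs}

The vertices of the Grassmann graph $J_2(n,k)$ are the $k$-spaces of $\F_2^n$, and adjacency means meeting in dimension $k-1$. If $F$ is $k$th-order sum-free, then $U\mapsto\omega_F(U)$ is a proper coloring of this graph by non-zero vectors \cite[Section~2.3]{HKT}. We call it the \emph{witness coloring} of $F$.

\section{On the output dimension of $k$th-order sum-free functions}\label{S:exist}

In this section we prove Theorems~\ref{T:CW} and~\ref{T:main}. All sums of witnesses are taken in $\F_2$. The key observation is that a rank condition on a tuple of vectors has low degree. To see this, we count spaces of linear relations among the vectors.

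\begin{lem}\label{L:rank}
Let $t\ge k$, and define $\rho\colon(\F_2^n)^t\to\F_2$ by $\rho(x_1,\dots,x_t)=1$ if and only if $\dim\spann(x_1,\dots,x_t)\le k$. Then $\rho$ has degree at most $(t-k)n$ as a Boolean function in $tn$ variables.
\end{lem}

\begin{proof}
For $x=(x_1,\dots,x_t)$, let
\[
R(x)=\{y\in\F_2^t: y_1x_1+\dots+y_tx_t=0\}.
\]
This space has dimension $t-\dim\spann(x_1,\dots,x_t)$. If $\rho(x)=1$, it contains an odd number of $(t-k)$-spaces. If $\rho(x)=0$, it contains none. Hence $\rho=\sum_Y\rho_Y$, where $Y$ runs over the $(t-k)$-spaces of $\F_2^t$ and $\rho_Y$ is the incidence function of $\{x:Y\subseteq R(x)\}$. After choosing a basis of $Y$, this set is defined by $(t-k)n$ linear equations in $x$. So $\rho_Y$ is a product of $(t-k)n$ affine functions.
\end{proof}

\begin{prop}\label{P:product}
Let $1\le k\le n$ and $t\ge k$. Let $f_1,\dots,f_t$ be Boolean functions on $\F_2^n$ with $\deg f_i\le d_i$ and $d_1+\dots+d_t<kn$. Then
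\[
\sum_{U}\ \prod_{i=1}^t\omega_{f_i}(U)=0,
\]
where $U$ runs over the $k$-spaces of $\F_2^n$.
\end{prop}

\begin{proof}
Expand each witness as a sum over points. By Lemma~\ref{L:odd}(a), the number of $k$-spaces containing $x_1,\dots,x_t$ is congruent to $\rho(x_1,\dots,x_t)$ modulo $2$. Therefore
\begin{equation}\label{E:expand}
\sum_{U}\prod_{i=1}^t\omega_{f_i}(U)=\sum_{x_1,\dots,x_t\in\F_2^n}f_1(x_1)\cdots f_t(x_t)\,\rho(x_1,\dots,x_t).
\end{equation}
By Lemma~\ref{L:rank}, the summand on the right has degree less than $kn+(t-k)n=tn$. It is a function of $tn$ variables, so its sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:CW}]
Modulo $2$, the number to be determined is
\[
\sum_U\prod_{i=1}^m\bigl(1+\omega_{f_i}(U)\bigr)=\sum_{I\subseteq\{1,\dots,m\}}\ \sum_U\ \prod_{i\in I}\omega_{f_i}(U).
\]
The term $I=\emptyset$ is $\Gauss nk$, which is odd. The terms with $|I|\ge k$ vanish by Proposition~\ref{P:product}. If $1\le|I|<k$, then any $|I|$ points lie in an odd number of $k$-spaces, so the term equals $\prod_{i\in I}\sum_xf_i(x)$. This is zero because $\deg f_i<n$.
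\end{proof}

\begin{remark}
The threshold $kn$ cannot be raised. Proposition~\ref{P:Carlet} gives $n$ functions of degree at most $k$ with no common vanishing $k$-space. For an example with other degrees, write $\F_2^n=L_1\oplus\dots\oplus L_{k+1}$ with all $L_i\ne0$. The functions $\one_{L_i}$ have degrees $n-\dim L_i$, and these add up to $kn$. A $k$-space is vanishing for $\one_{L_i}$ exactly when it meets $L_i$ non-trivially, and no $k$-space does so for all $i$.
\end{remark}

Theorem~\ref{T:CW} already covers sum-free functions of degree less than $n$. To obtain all of \eqref{E:main}, we show that some of the functions may be completely arbitrary.

\begin{lem}\label{L:free}
Let $1\le j\le k\le n$, let $s\ge j$, and let $0\le u\le k-j$. Let $g_1,\dots,g_s$ be Boolean functions on $\F_2^n$ with $\deg g_i\le k+e_i$, where $e_i\ge0$ and
\begin{equation}\label{E:budget}
\sum_{i=1}^s(j+e_i)<j(n-k+j).
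\end{equation}
Then, for arbitrary Boolean functions $h_1,\dots,h_u$ on $\F_2^n$,
\[
\sum_U\ \prod_{i=1}^s\omega_{g_i}(U)\prod_{\ell=1}^u\omega_{h_\ell}(U)=0,
\]
where $U$ runs over the $k$-spaces of $\F_2^n$.
\end{lem}

\begin{proof}
Put $G(U)=\prod_i\omega_{g_i}(U)$. Fix a $(k-j)$-space $P$, and define $\bar g_i$ on $\F_2^n/P$ by $\bar g_i(x+P)=\omega_{g_i}(x+P)$. Then $\deg\bar g_i\le j+e_i$. The $k$-spaces $U\supseteq P$ correspond to the $j$-spaces $U/P$ of the quotient, and $\omega_{g_i}(U)=\omega_{\bar g_i}(U/P)$. The quotient has dimension $n-k+j$. So \eqref{E:budget} and Proposition~\ref{P:product} give
\[
\sum_{U\supseteq P}G(U)=0.
\]

Now let $z_1,\dots,z_u\in\F_2^n$. Their span $Z$ has dimension at most $k-j$. By Lemma~\ref{L:odd}(a), each $k$-space $U\supseteq Z$ contains an odd number of $(k-j)$-spaces $P\supseteq Z$. Hence
\[
\sum_{U\supseteq Z}G(U)=\sum_{P\supseteq Z}\ \sum_{U\supseteq P}G(U)=0.
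\]
Multiplying by $h_1(z_1)\cdots h_u(z_u)$ and summing over all $z_1,\dots,z_u$ proves the lemma.
\end{proof}

Since the functions may now have degree $n$, the number of vanishing $k$-spaces need not be odd. We count the flats that miss the origin instead.

\begin{prop}\label{P:flats}
Let $1\le k\le n-1$, let $F=(f_1,\dots,f_m)$ be an $(n,m)$-function, and put $e_i=\max\{\deg f_i-k,0\}$. Suppose that $m\le k$, or that $m>k$ and
\[
e_1+\dots+e_{m-k+j}<j(n-m)\qquad\text{for some }1\le j\le k.
\]
Then the number of vanishing $k$-flats of $F$ that do not contain $0$ is odd.
\end{prop}

\begin{proof}
For $I\subseteq\{1,\dots,m\}$, put
\[
S_I=\sum_A\prod_{i\in I}\omega_{f_i}(A),\qquad T_I=\sum_U\prod_{i\in I}\omega_{f_i}(U),
\]
where $A$ runs over all $k$-flats and $U$ over all $k$-spaces. Modulo $2$, the number to be determined is
\[
\sum_{A\not\ni0}\ \prod_{i=1}^m\bigl(1+\omega_{f_i}(A)\bigr)=\sum_I(S_I+T_I).
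\]
We distinguish three cases.

\smallskip
\noindent\underline{Case 1:} $I=\emptyset$. There are $(2^{n-k}-1)\Gauss nk$ flats that miss $0$. This number is odd because $k<n$, so $S_\emptyset+T_\emptyset=1$.

\smallskip
\noindent\underline{Case 2:} $1\le|I|\le k$. By Lemma~\ref{L:odd}, any $|I|$ points lie in an odd number of $k$-flats and in an odd number of $k$-spaces. So $S_I$ and $T_I$ both equal $\prod_{i\in I}\sum_xf_i(x)$, and their sum is zero.

\smallskip
\noindent\underline{Case 3:} $|I|\ge k+1$. Then $m>k$, and we take $j$ as in the hypothesis. Let $I'=I\cap\{1,\dots,m-k+j\}$. Then $|I\setminus I'|\le k-j$, and hence $|I'|>j$. Moreover,
\[
\sum_{i\in I'}(j+e_i)<j(m-k+j)+j(n-m)=j(n-k+j).
\]
Apply Lemma~\ref{L:free}, with the $f_i$ for $i\in I'$ as the functions $g_i$ and the $f_i$ for $i\in I\setminus I'$ as the functions $h_\ell$. This gives $T_I=0$.

To treat $S_I$, define $\tilde f_i(x,x_0)=x_0f_i(x)$ on $\F_2^n\times\F_2$, so that $\deg\tilde f_i\le(k+1)+e_i$. On a $(k+1)$-space inside the hyperplane $x_0=0$, every $\tilde f_i$ has witness zero. The other $(k+1)$-spaces $\tilde U$ correspond bijectively to the $k$-flats $A=\{x:(x,1)\in\tilde U\}$, and $\omega_{\tilde f_i}(\tilde U)=\omega_{f_i}(A)$. Thus
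\[
S_I=\sum_{\tilde U}\prod_{i\in I}\omega_{\tilde f_i}(\tilde U),
\]
where $\tilde U$ runs over all $(k+1)$-spaces. Replacing $(n,k)$ by $(n+1,k+1)$ leaves \eqref{E:budget} unchanged and weakens the condition on $u$. So Lemma~\ref{L:free} applies with the same $j$ and gives $S_I=0$.

\smallskip
Only Case 1 contributes, and the total is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
A sum-free function has no vanishing $k$-flats, so Proposition~\ref{P:flats} gives $m>k$ and \eqref{E:main}.

For (a), note that $d\ge k$ and $e_i\le d-k$. Taking $j=k$ gives $m(d-k)\ge k(n-m)$, that is, $md\ge kn$.

For (b), reorder the coordinates so that $e_1=\dots=e_{m-k+1}=0$. Taking $j=1$ gives $0\ge n-m$.
\end{proof}

Recall from \cite{HKT} that a $k$th-order sum-free function $F$ is \emph{non-degenerate} if every component $v\cdot F$ with $v\ne0$ has degree at least $k$. For Carlet's power functions, this is shown in \cite[Theorem~3.6]{HKT}. It now follows for all $(n,n)$-functions of minimal degree.

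\begin{cor}\label{C:minimal}
Let $1\le k\le n-1$. A $k$th-order sum-free $(n,m)$-function of degree $k$ exists if and only if $m\ge n$. If $m=n$, every such function is non-degenerate.
\end{cor}

\begin{proof}
Theorem~\ref{T:main}(b) gives $m\ge n$. For existence, append zero coordinates to the function of Proposition~\ref{P:Carlet}. Suppose that $m=n$ and that some component has degree less than $k$. After a change of basis in $\F_2^n$, this component is a coordinate function. It sums to zero on every $k$-flat, so deleting it leaves a $k$th-order sum-free $(n,n-1)$-function of degree $k$. This is impossible.
\end{proof}

\section{Optimal Reed-Muller subcodes}\label{S:codes}

We now prove Theorem~\ref{T:codes}. Throughout this section, $1\le r\le n-1$ and $k=n-r$. For translation-invariant codes no degree bound is available, so we replace it by a design property modulo $2$. The first lemma shows that a family of flats with this property cannot be removed by $k-1$ parity checks.

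\begin{lem}\label{L:design}
Let $\Z$ be a set of $k$-flats of $\F_2^n$ such that $|\Z|$ is even and every $(k-1)$-flat lies in an odd number of members of $\Z$. Let $h_1,\dots,h_u$ be Boolean functions with $u\le k-1$. Then some $A\in\Z$ is vanishing for all of them.
\end{lem}

\begin{proof}
For $X\subseteq\F_2^n$, let $N(X)$ be the number of members of $\Z$ that contain $X$. We claim that $N(X)$ is odd if $1\le|X|\le k$. Count the pairs $(P,A)$ with $X\subseteq P\subseteq A$, where $P$ is a $(k-1)$-flat and $A\in\Z$. By Lemma~\ref{L:odd}(b), there is an odd number of choices for $P$, and by hypothesis each lies in an odd number of members of $\Z$. So the number of pairs is odd. By Lemma~\ref{L:odd}(b) again, each $A\supseteq X$ occurs in an odd number of pairs. This proves the claim.

The number of members of $\Z$ that contain $X$ and miss $0$ is $N(X)-N(X\cup\{0\})$. It is even if $1\le|X|\le k-1$. It is odd if $X=\emptyset$, because $|\Z|$ is even. Expanding the witnesses as sums over points, we obtain
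\[
\sum_{A\in\Z,\ 0\notin A}\ \prod_{\ell=1}^u\bigl(1+\omega_{h_\ell}(A)\bigr)=1.
\]
Hence at least one of the products is non-zero.
\end{proof}

\begin{lem}\label{L:invariant}
Let $\C_1$ be a translation-invariant linear subcode of $\RM(r,n)$ of codimension at most $r$. Then the set $\Z$ of $k$-flats $A$ with $\one_A\in\C_1$ satisfies the hypotheses of Lemma~\ref{L:design}.
\end{lem}

\begin{proof}
The set $\Z$ is a union of parallel classes, each of size $2^r$. So $|\Z|$ is even.

Fix a $(k-1)$-space $P$. For $z\in\F_2^n$, the word $c_z=\one_P+\one_{z+P}$ is zero or the incidence function of a $k$-flat, so it lies in $\RM(r,n)$. Put $K=\{z:c_z\in\C_1\}$. The word $c_x+c_y=\one_{x+P}+\one_{y+P}$ is the translate of $c_{x+y}$ by $x$. Therefore
\begin{equation}\label{E:K}
\one_{x+P}+\one_{y+P}=c_x+c_y\in\C_1\quad\Longleftrightarrow\quad x+y\in K.
\end{equation}
In particular, $K$ is a subspace containing $P$.

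There are $2^{r+1}$ cosets of $P$ in $\F_2^n$, but at most $2^r$ cosets of $\C_1$ in $\RM(r,n)$. So $c_x+c_y\in\C_1$ for some $x,y$ with $x+y\notin P$, and hence $K\ne P$. By \eqref{E:K}, the members of $\Z$ that contain a given flat $x+P$ are the flats $(x+P)\cup(x+z+P)$ with $z\in K\setminus P$. Their number is $|K/P|-1$, which is odd.
\end{proof}

\begin{prop}\label{P:translation}
Let $\C\subseteq\C_0\subseteq\RM(r,n)$ be linear codes such that $\C_0$ is translation-invariant and $\dim(\C_0/\C)\le k-1$. If $\C$ has codimension at most $n-1$ in $\RM(r,n)$, then $\C$ contains a word of weight $2^k$.
\end{prop}

\begin{proof}
We first find a translation-invariant subcode $\C_1\supseteq\C$ of codimension at most $r$ with $\dim(\C_1/\C)\le k-1$. If $\C_0$ has codimension at most $r$, we take $\C_1=\C_0$.

Otherwise, we enlarge $\C_0$. The translations form a $2$-group acting linearly on the non-zero $\F_2$-space $\RM(r,n)/\C_0$, so they fix a non-zero vector of it. Adjoining a representative of this vector gives a translation-invariant subcode whose dimension is larger by one. We repeat this until we reach a subcode $\C_1$ of codimension exactly $r$. Then $\dim(\C_1/\C)\le n-1-r=k-1$.

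In both cases, there are Boolean functions $h_1,\dots,h_u$ with $u\le k-1$ such that
\[
\C=\Bigl\{c\in\C_1:\sum_xc(x)h_\ell(x)=0\text{ for }1\le\ell\le u\Bigr\}.
\]
By Lemmas~\ref{L:design} and~\ref{L:invariant}, some $k$-flat $A$ satisfies $\one_A\in\C_1$ and $\omega_{h_\ell}(A)=0$ for all $\ell$. Then $\one_A\in\C$.
\end{proof}

For extended cyclic codes we use Zsigmondy's theorem~\cite{Zsigmondy}: if $n\ge2$ and $n\ne6$, then some prime divides $2^n-1$ but no $2^i-1$ with $1\le i<n$.

\begin{prop}\label{P:cyclic}
An extended cyclic linear subcode $\C$ of $\RM(r,n)$ of codimension $m\le n-1$ contains a word of weight $2^k$.
\end{prop}

\begin{proof}
The group $\F_{2^n}^*$ acts linearly on the $m$-dimensional space $W=\RM(r,n)/\C$. It suffices to find an element $\beta$ that acts trivially on $W$ and a $k$-space $U$ with $\dim(U\cap\beta U)=k-1$. Indeed, $\one_U+\one_{\beta U}$ then lies in $\C$ and has weight $2^k$.

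Suppose that $n\ne6$. Let $p$ be a prime as in Zsigmondy's theorem, and let $\beta$ have order $p$. Since $p$ does not divide $|\GL(m,2)|$, the element $\beta$ acts trivially on $W$. It lies in no proper subfield, so $1,\beta,\dots,\beta^k$ are linearly independent. We take $U=\spann(1,\beta,\dots,\beta^{k-1})$.

Now let $n=6$. For $k\in\{2,4\}$, the claim follows from the bound \eqref{E:old}, which is \cite[Theorem~3.5]{HKT}. So let $k$ be odd. The group $\GL(m,2)$ has no element of order $9$, because $m\le5$ and $2$ has order $6$ modulo $9$. Hence an element $\beta\in\F_{64}^*$ of order $3$ acts trivially on $W$. Choose an $\F_4$-subspace $P$ of $\F_2$-dimension $k-1$ and a vector $a\notin P$, and put $U=P+\spann(a)$. Then $\beta U=P+\spann(\beta a)$. This differs from $U$, since $a+\beta a=\beta^2a\notin P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:codes}]
Cases (b) and (c) are Propositions~\ref{P:translation} and~\ref{P:cyclic}. A translate of a word $c\in\RM(r,n)$ differs from $c$ by a word of $\RM(r-1,n)$. So a code as in (a) is translation-invariant, and (a) follows from (b).

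For sharpness, take $F(x)=x^{2^k-1}$. By Proposition~\ref{P:Carlet}, the code $\C_F$ has codimension at most $n$ and no word of weight $2^k$. It contains $\RM(r-1,n)=\RM(k,n)^\perp$ because $F$ has degree $k$, and so it is translation-invariant. It is extended cyclic because $F$ is a power function. By the lower bound just proved, its codimension is exactly $n$.
\end{proof}

For $2\le r\le n-2$, this code $\C_F$ has minimum distance $3\cdot2^{k-1}$, and no linear subcode of codimension at most $n$ has larger minimum distance \cite[Proposition~4.2 and Corollary~4.5]{HKT}. Together with Theorem~\ref{T:codes}, this gives the following.

\begin{cor}
Let $2\le r\le n-2$ and $0\le m\le n$. The largest minimum distance of a linear code of codimension $m$ in $\RM(r,n)$ that contains $\RM(r-1,n)$ is $2^{n-r}$ if $m<n$, and it is $3\cdot2^{n-r-1}$ if $m=n$.
\end{cor}

\section{On witness colorings of the Grassmann graph}\label{S:color}

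D'haeseleer and Taranchuk~\cite{DT} proved that $\chi(J_2(n,k))\le2^n-1$. As observed in \cite{HKT}, this bound also comes from the witness coloring of $x^{2^k-1}$. We show that no function of degree $k$ does better, however large its target space is.

\begin{thm}\label{T:color}
Let $1\le k\le n-1$, and let $F$ be a $k$th-order sum-free $(n,m)$-function of degree $k$.
\begin{enumerate}[(a)]
\item The witness coloring of $F$ uses at least $2^n-1$ colors.
\item If $m=n$, then every non-zero vector of $\F_2^n$ is the witness of an odd number of $k$-spaces.
\end{enumerate}
\end{thm}

\begin{proof}
For a non-zero $w\in\F_2^m$, let $\pi_w\colon\F_2^m\to\F_2^{m-1}$ be a linear map with kernel $\{0,w\}$. The vanishing $k$-spaces of $\pi_w\circ F$ are exactly the $k$-spaces with $\omega_F(U)=w$.

(a) Suppose that $w$ is not used as a color. Since parallel $k$-flats have equal witnesses, $\pi_w\circ F$ is again $k$th-order sum-free of degree $k$. It uses at most as many colors as $F$. Repeating this step, we reach a $k$th-order sum-free $(n,m')$-function of degree $k$ that uses all $2^{m'}-1$ colors. By Corollary~\ref{C:minimal}, $m'\ge n$.

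(b) The function $\pi_w\circ F$ has $n-1$ coordinate functions of degree at most $k$. As $(n-1)k<kn$, Theorem~\ref{T:CW} applies.
\end{proof}

For $k=2$, the fact that all non-zero vectors occur in (b) is a case of Dillon's observation on APN functions, see \cite{CarletBook}.

We note two consequences. First, in the situation of (b), every non-trivial coset of $\C_F$ in $\RM(n-k,n)$ contains a word of weight $2^k$. So no word of $\RM(n-k,n)$ can be added to $\C_F$ without bringing the minimum distance back to $2^k$, even if linearity is given up. Second, the coloring of $J_2(n+1,k)$ in \cite[Theorem~5.1]{HKT} restricts, on a hyperplane, to the witness coloring of a function of degree $k$. So it never uses fewer than $2^n-1$ colors.

\section{Open problems}\label{S:open}

The remaining part of Carlet's question is the following.

\begin{problem}
Let $3\le k\le n-3$. Does every $k$th-order sum-free $(n,m)$-function satisfy $m\ge n$, without any assumption on its degree?
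\end{problem}

By Theorem~\ref{T:main}, a counterexample has at least $k$ coordinate functions of degree greater than $k$, in every basis of $\F_2^m$. The method of Proposition~\ref{P:flats} cannot exclude all such functions. It uses a fixed non-empty family $\mathcal S$ of $k$-flats over which every non-empty product of witnesses sums to zero. Let $x_0,\dots,x_k$ be an affine basis of a member of $\mathcal S$, and let $f_i=\one_{\{x_i\}}$. Then $\sum_{A\in\mathcal S}\prod_i\omega_{f_i}(A)=1$. So no fixed family works for $k+1$ arbitrary functions.

For functions of degree $k+1$, Theorem~\ref{T:main} gives $m\ge n-n/(k+1)$. If $k\ge n/2$, only one value of $m$ is left undecided.

\begin{problem}
Let $n/2\le k\le n-3$. Can a $k$th-order sum-free $(n,n-1)$-function have degree $k+1$?
\end{problem}

Finally, all our bounds concern linear codes. For even $n\ge4$, the Preparata codes are subsets of $\RM(n-2,n)$ with minimum distance $6$ and relative size $2^{-(n-1)}$, see \cite{MS}.

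\begin{problem}
For which $3\le r\le n-3$ is there a union of cosets of $\RM(r-1,n)$ in $\RM(r,n)$ that has minimum distance greater than $2^{n-r}$ and is larger than the optimal linear codes of Theorem~\ref{T:codes}(a)?
\end{problem}

\end{document}
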